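\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,tikz}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sm}{\smallsetminus}

\title{Large exotic $\R^4$'s in definite 4-manifolds of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an exotic $\R^4$ that embeds smoothly in both $\CP$ and $\CPb$ but in no compact spin 4-manifold. It is large, and it admits an orientation-reversing involution. The obstruction resembles an argument of Aceto--Castro--Miller--Park--Stipsicz, who rule out slice disks using homology classes in $\CP\#\CP$ that have no representative of small genus. The technical inputs are Furuta's $\frac{10}{8}$-theorem and theorems of Wall, Freedman and Quinn.
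\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Manifolds and embeddings are smooth unless they are called topological, and embeddings of one oriented 4-manifold in another preserve orientation. A manifold $R$ homeomorphic to $\R^4$ is \emph{large} if some compact subset of $R$ has no neighborhood that embeds in $S^4$.

Largeness is usually proved by excluding embeddings in all definite 4-manifolds of one sign. For example, the work of Casson, Freedman and Donaldson \cite{Casson,Freedman,Donaldson} yields an exotic $\R^4$ in $\CP$ with a compact subset that has no neighborhood embedding in a closed, simply connected, negative definite 4-manifold; see Gompf \cite{Gompf83} and \cite[Section~9.4]{GS}. In particular, it has no orientation-reversing diffeomorphism. The infinite families of Gompf \cite{Gompf85} and Taubes \cite{Taubes} are also detected by definite intersection forms. Taylor \cite{Taylor} later used the $\frac{10}{8}$-theorem to measure the size of such examples, and showed that an exotic $\R^4$ in $\CP$ can fail to embed in any compact spin 4-manifold. Recent work with Heegaard Floer homology \cite{EHL} distinguishes exotic $\R^4$'s that are not large.

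These constructions leave the following question open. We have not seen it posed in print in this form.

\begin{question}\label{q:main}
Can a large exotic $\R^4$ embed both in a positive definite and in a negative definite closed, simply connected 4-manifold?
\end{question}

There are topologically slice knots that are not slice but bound null-homologous disks in definite 4-manifolds of both signs \cite{CHH,ChaKim}. However, such disks only embed the trace of the knot, and not an exotic $\R^4$ containing the trace.

Our main result answers Question~\ref{q:main} with the smallest possible definite manifolds.

\begin{maintheorem}
There is a manifold $R$ homeomorphic to $\R^4$ with the following properties.
\begin{enumerate}
\item $R$ admits an orientation-reversing smooth involution.
\item $R$ embeds in $\CP\sm\{\mathrm{pt}\}$ and in $\CPb\sm\{\mathrm{pt}\}$.
\item For every compact spin 4-manifold $Y$, some compact subset of $R$ has no neighborhood that embeds in $Y$. In particular, $R$ is large.
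\end{enumerate}
\end{maintheorem}

A similar obstruction appears in work of Aceto, Castro, Miller, Park and Stipsicz \cite{ACMPS} on knots with the same two-sided behavior. The figure eight knot and its $(2,1)$-cable bound null-homologous disks both in punctured $\CP$ and in punctured $\CPb$. It is shown in \cite{ACMPS} that a slice disk in $B^4$ would nevertheless produce a surface of impossibly small genus in $2\CP=\CP\#\CP$, in the class $(1,3)$ for the knot and $(2,6)$ for its cable. These genus bounds come from spin 4-manifolds, and they fail as soon as one more summand of either sign is added. This is exactly the kind of obstruction that Question~\ref{q:main} requires.

We use the characteristic classes $(1,d)$ with $d\ge 3$ odd, blown up to have square zero. Such a class is not represented by a sphere, but it is the sum of two spheres with algebraic intersection number zero. Whitney disks separating these spheres take the place of the slice disk. We find such disks topologically, after doubling to remove a parity obstruction, and transplant the resulting configuration into $\CP\#\CPb$. Its complement there is an exotic $\R^4$ that misses both a $(+1)$-sphere and a $(-1)$-sphere, and either one can be blown down.

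We will rely on the following four results.

\begin{theorem}[{\cite{Furuta}}]\label{thm:furuta}
A closed spin 4-manifold $Y$ with indefinite intersection form satisfies $b_2(Y)\ge\frac{10}{8}|\sigma(Y)|+2$. In particular, $8b_2^+(Y)+\sigma(Y)\ge 8$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{Wall}}]\label{thm:wall}
Let $V$ be a closed, simply connected 4-manifold with indefinite intersection form. Every primitive class in $H_2(V\#(S^2\times S^2);\Z)$ that is not characteristic is represented by an embedded sphere.
\end{theorem}

\begin{theorem}[{\cite{Freedman}, \cite[Theorem~5.1A]{FQ}}]\label{thm:freedman}
Let $E$ be a simply connected 4-manifold, and let $\gamma_1\cup\dots\cup\gamma_k$ be a framed link in $\partial E$. Suppose that $\gamma_i$ bounds an immersed disk $D_i$ over which its framing extends, and that there are classes $y_j\in H_2(E;\Z)$ with $D_i\cdot y_j=\delta_{ij}$ and $y_i\cdot y_j=0$ for all $i,j$. Then the framed link extends to a topological embedding in $E$ of $k$ disjoint open 2-handles $D^2\times\R^2$.
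\end{theorem}

\begin{theorem}[{\cite[Theorem~2.2.2]{Quinn}, \cite[Section~8.1]{FQ}}]\label{thm:quinn}
Let $h$ be a homeomorphism from $D^2\times\R^2$ to a smooth manifold that is a diffeomorphism near the boundary. Then there is a self-homeomorphism $\chi$ of $D^2\times\R^2$, supported in a compact subset of the interior, with the following property. After an isotopy supported in a compact subset of the interior, $h$ restricts to a smooth embedding of a neighborhood of $\chi(D^2\times 0)$.
\end{theorem}

\section{Obstructing embeddings of exotic $\R^4$'s}\label{sec:obstruct}

We begin with a family of pairs of spheres in $M=\CP\#\CPb$. Let $g$ be the involution $[z_0:z_1:z_2]\mapsto[z_0:z_1:-z_2]$ of $\CP$, and let $P$ be the complement of a small round open ball centered at $[1:0:0]$. Write
\[
M=P\cup\left(S^3\times[-2,2]\right)\cup\overline{P},
\]
with $P$ attached to $S^3\times\{2\}$. Let $\rho$ be the orientation-reversing involution of $M$ that exchanges $P$ and $\overline P$ by $g$ and acts on the neck by $(q,t)\mapsto(g(q),-t)$. On $S^3$ the map $g$ is a rotation by $\pi$. Hence there is an invariant coordinate ball $B^3\subset S^3$ such that on $\Omega=B^3\times[-2,2]$ we have
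\[
\rho(x,y,z,t)=(-x,z,y,-t).
\]
Isotope a projective line in $P$ to a sphere $H\subset P\cup(S^3\times[1,2])$ with $H\cap\Omega=\{z=0,\ t=1\}$, and set $S=\rho(H)$. Then $S\cap\Omega=\{y=0,\ t=-1\}$. The spheres $H$ and $S$ have self-intersections $1$ and $-1$, and $M\sm S\cong\CP\sm\{\mathrm{pt}\}$.

Call a smooth function $u\colon D^2\to[-1,1]$ \emph{admissible} if it equals $1$ near $\partial D^2$ and $x\mapsto u(x,0)$ has only simple zeros. There is an even number of these, which we call the \emph{zeros of $u$}. Let $H_u$ and $S_u$ be the spheres that agree with $H$ and $S$ outside $\Omega$ and are given inside $\Omega$ by
\[
\{(x,y,0,u(x,y))\}\qquad\text{and}\qquad\{(x,0,z,-u(x,z))\}.
\]
They are isotopic to $H$ and $S$, respectively. They meet transversely at one point for each zero of $u$, and the signs of these points alternate.

If $u$ has $2n\ge2$ zeros, then the curves $t=\pm u(x,0)$ in the plane $\Pi=\{y=z=0\}$ enclose bigons $W_1,\dots,W_{2n-1}$, as in Figure~\ref{fig:bigons}. Each bigon is a Whitney disk for $H_u$ and $S_u$, and the vector field $\partial_y$ shows that it is correctly framed. Set
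\[
\Theta_u=H_u\cup S_u\cup W_1\cup\dots\cup W_{2n-1}.
\]
If $u$ is \emph{even}, meaning $u(-x,s)=u(x,s)$, then $\rho$ exchanges $H_u$ and $S_u$ and preserves $\Theta_u$.

\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.2]
\fill[black!12] plot[domain=-2.25:2.25,samples=91] (\x,{0.7*abs(cos(120*\x))})
 -- plot[domain=2.25:-2.25,samples=91] (\x,{-0.7*abs(cos(120*\x))}) -- cycle;
\draw[thick] (-4,0.7) -- plot[domain=-3:3,samples=121] (\x,{0.7*cos(120*\x)}) -- (4,0.7) node[right] {$H_u$};
\draw[thick,dashed] (-4,-0.7) -- plot[domain=-3:3,samples=121] (\x,{-0.7*cos(120*\x)}) -- (4,-0.7) node[right] {$S_u$};
\node at (-1.5,0) {$W_1$};
\node at (0,0) {$W_2$};
\node at (1.5,0) {$W_3$};
\end{tikzpicture}
\caption{The plane $\Pi$, with $x$ horizontal and $t$ vertical, for an even function $u$ with four zeros. The involution $\rho$ rotates the picture by $\pi$.}
\label{fig:bigons}
\end{figure}

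\begin{lemma}\label{lem:model}
Let $u$ be admissible with $2n\ge2$ zeros.
\begin{enumerate}
\item Up to ambient isotopy, the configuration $(H_u,S_u,W_1,\dots,W_{2n-1})$ depends only on $n$.
\item The complement $M\sm\Theta_u$ is homeomorphic to $\R^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two admissible functions with $2n$ zeros are joined by a path of such functions: first move the zeros so that they agree, and then interpolate linearly. Along this path, $H_u$, $S_u$ and $\Pi$ are locally coordinate planes in smoothly varying coordinates. Near a point of $H_u\cap S_u$ one can use $y$, $z$, $t-u(x,y)$ and $t+u(x,z)$. The usual proof of the isotopy extension theorem now gives (1).

For (2), let $N$ be a regular neighborhood of $\Theta_u$. It consists of a plumbing neighborhood of $H_u\cup S_u$ and one 2-handle for each bigon. Whitney moves across $W_1,W_3,\dots,W_{2n-1}$ make the spheres disjoint. The plumbing together with the odd-numbered handles is thus the union of disjoint disk bundles over the new spheres with $n$ 1-handles, whose cores guide the inverse finger moves. The handle for $W_{2i}$ runs once over the $i$-th and once over the $(i+1)$-st of these, so the even-numbered handles cancel all but one 1-handle.

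Therefore $N$ is the boundary sum of the disk bundles over $S^2$ with Euler numbers $1$ and $-1$, and $\partial N\cong S^3$. By the van Kampen and Mayer--Vietoris theorems, $M\sm\mathring N$ is contractible, so it is homeomorphic to $B^4$ by \cite{Freedman}. Adding an open collar gives $M\sm\Theta_u$.
\end{proof}

We will move some of the bigons topologically. A \emph{box} for $W_i$ is an embedded copy of $D^2\times D^2$ that meets $\Theta_u$ exactly in its core $D^2\times0$, which lies in the interior of $W_i$. A \emph{perturbation} of a set of bigons is a homeomorphism $\chi$ of $M$ supported in the interior of a disjoint union of boxes, one for each bigon in the set. The set $\chi(\Theta_u)$ still contains $H_u$ and $S_u$, and its complement is still homeomorphic to $\R^4$. Shrinking the second factor of each box gives the following.
\begin{itemize}
\item[$(\ast)$] For every neighborhood of the cores, there is a diffeomorphism $\kappa$ of $M$ that carries the support of $\chi$ into that neighborhood, fixes $\Theta_u$ pointwise, and is supported in the interiors of the boxes.
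\end{itemize}

Next we construct a second pair of spheres. Fix an odd integer $d\ge3$, and let
\[
X_0=2\CP\#(d^2+1)\CPb\cong\left(\CP\#d^2\CPb\right)\#\left(S^2\times S^2\right),
\]
with standard homology basis $h_1,h_2,e_0,\dots,e_{d^2}$. The classes
\[
h_1+e_0\qquad\text{and}\qquad dh_2+e_1+\dots+e_{d^2}
\]
are primitive and not characteristic, so by Theorem~\ref{thm:wall} they are represented by embedded spheres $F$ and $G$. We may assume that $F$ and $G$ are transverse and not disjoint. We have $F\cdot F=G\cdot G=F\cdot G=0$, and $[F]+[G]=(1,d,1,\dots,1)$ is characteristic. Now set
\[
X_d=X_0\#X_0\#\CP\#\CPb.
\]
Let $H'\subset X_d$ be the sphere obtained by joining the two copies of $F$ and a line in the new $\CP$ summand by thin tubes. Let $S'$ be obtained in the same way from the two copies of $G$ and a line in the new $\CPb$ summand. Then
\[
H'\cdot H'=1,\qquad S'\cdot S'=-1,\qquad H'\cdot S'=0,
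\]
and $[H']+[S']$ is characteristic. A second line in each new summand meets one of these spheres once and misses the other. Both meridians are therefore null-homotopic in $X_d\sm(H'\cup S')$, so this complement is simply connected. Let $2n_d$ be the number of points in $H'\cap S'$.

The next proposition identifies a neighborhood of a perturbed $\Theta_u$ with an open subset of $X_d$. The parity used in its proof goes back to Freedman and Kirby \cite{FK}.

\begin{proposition}\label{prop:transplant}
Let $n=n_d$, let $j\ge0$, and let $u$ be admissible with at least $2j+2n$ zeros. Then there are a perturbation $\chi$ of the bigons $W_{2j+1},\dots,W_{2j+2n-1}$, an open neighborhood $U$ of $\chi(\Theta_u)$, and an embedding $f\colon U\to X_d$ with $f_*[H_u]=[H']$ and $f_*[S_u]=[S']$. The boxes of $\chi$ may be chosen in any neighborhood of these bigons.
\end{proposition}

\begin{proof}
First we choose Whitney circles in $X_d$. Let $p,q\in H'\cap S'$ have opposite signs, and let $\alpha\subset H'$ and $\beta\subset S'$ be embedded arcs from $p$ to $q$ that avoid the other intersection points. Choose a generically immersed Whitney disk $W$ bounded by $\alpha\cup\beta$. Let $e(W)$ be its normal Euler number relative to the Whitney framing, and set
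\[
\epsilon(\alpha,\beta)=e(W)+\bigl|\mathring W\cap(H'\cup S')\bigr|\pmod 2.
\]
This does not depend on $W$. Indeed, two choices can be made to agree near the boundary by boundary twists, each of which changes both terms by one. They then differ by a class $y\in H_2(X_d;\Z)$, and the two terms differ mod $2$ by $y\cdot y$ and $y\cdot([H']+[S'])$, which are congruent.

An isotopy of $\alpha$ that fixes its endpoints and avoids the other intersection points does not change $\epsilon$, because it extends to an isotopy of $X_d$ preserving $H'$, $S'$ and $\beta$. This includes winding $\alpha$ around an endpoint. On the other hand, pushing $\alpha$ once across a third point of $H'\cap S'$ changes $\epsilon$. To see this, extend the push to an isotopy of $X_d$ that preserves $H'$ and is supported away from $\beta$. It preserves $e(W)$ and $|\mathring W\cap H'|$. It changes the parity of $|\mathring W\cap S'|$, since $\partial W$ crosses $S'$ once.

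Pair up the points of $F\cap G$ with opposite signs and choose disjoint Whitney arcs for the pairs, making the same choices in both copies of $X_0$. Number the points of $H'\cap S'$ as $p_1,\dots,p_{2n}$ so that the pairs are $\{p_{2i-1},p_{2i}\}$ and the signs alternate as they do in the model. Extend the chosen arcs to smooth embedded paths
\[
\alpha_1\cup\dots\cup\alpha_{2n-1}\subset H'\qquad\text{and}\qquad\beta_1\cup\dots\cup\beta_{2n-1}\subset S',
\]
where $\alpha_i$ and $\beta_i$ join $p_i$ to $p_{i+1}$. Put $\epsilon_i=\epsilon(\alpha_i,\beta_i)$. For odd $i$ we can compute $\epsilon_i$ with a disk inside one copy of $X_0$. The two copies contribute equally, so
\begin{equation}\label{eq:parity}
\epsilon_1+\epsilon_3+\dots+\epsilon_{2n-1}=0.
\end{equation}

Now apply to the path in $H'$ a Dehn twist about the boundary of a small disk containing $\alpha_k$. Up to isotopy, this pushes $\alpha_{k-1}$ once across $p_{k+1}$ and pushes $\alpha_{k+1}$ once across $p_k$, and it does not affect the other arcs. It therefore changes exactly those of $\epsilon_{k-1}$ and $\epsilon_{k+1}$ that are defined, and it preserves \eqref{eq:parity}. Applying such twists as needed for $k=2n-2,\dots,1$, in that order, we obtain $\epsilon_{2n-1}=\dots=\epsilon_2=0$. Then $\epsilon_1=0$ by \eqref{eq:parity}.

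Next we prove the proposition for a function $v$ with exactly $2n$ zeros. Let $\nu$ and $\nu'$ be plumbing neighborhoods of $H_v\cup S_v$ and $H'\cup S'$. The Euler numbers and intersection signs agree. Hence there is an orientation-preserving diffeomorphism $f\colon\nu\to\nu'$ that takes the oriented spheres $H_v$ and $S_v$ to $H'$ and $S'$, and takes $\partial W_i$ to $\alpha_i\cup\beta_i$. The disk $W_i\sm\mathring\nu$ is the core of a 2-handle attached to $\nu$. Let $\gamma_i\subset\partial\nu'$ be the image of its framed attaching circle.

The exterior $E=X_d\sm\mathring\nu'$ is simply connected, so $\gamma_i$ bounds an immersed disk $D_i\subset E$. The union $f(W_i\cap\nu)\cup D_i$ is a Whitney disk whose interior misses $H'\cup S'$. Since $\epsilon_i=0$ and $W_i$ is correctly framed, the Euler number of $D_i$ relative to the framing of $\gamma_i$ is even. After adding local kinks to $D_i$, it is zero.

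Let $T_k\subset\partial E$ be the Clifford torus at $p_k$. The circle $\gamma_i$ crosses $T_i$ and $T_{i+1}$ once each and misses the other tori. Thus the matrix $(D_i\cdot T_k)_{1\le i,k\le 2n-1}$ is triangular with diagonal entries $\pm1$, and suitable integer combinations $y_k$ of the tori satisfy $D_i\cdot y_k=\delta_{ik}$. These classes come from $\partial E$, so $y_i\cdot y_k=0$.

By Theorem~\ref{thm:freedman}, $f$ extends to a topological embedding of the union of $\nu$ with open 2-handles along the disks $W_i\sm\mathring\nu$. Using a collar of $\partial E$, we may assume that this extension is a smooth embedding near $\nu$. Applying Theorem~\ref{thm:quinn} to each handle gives a perturbation $\chi$, with boxes outside $\nu$, and makes $f$ a smooth embedding on a neighborhood $U$ of $\chi(\Theta_v)$ that contains $\mathring\nu$.

For the general case, change $v$ slightly just to the left of its first zero and just to the right of its last zero. In this way we can create $2j$ new zeros on the left and any even number on the right. If the changes are small, then the new bigons lie in $\mathring\nu$, and the spheres move by isotopies inside $\mathring\nu$. The same $\chi$, $U$ and $f$ therefore work for the new function, and Lemma~\ref{lem:model}(1) transfers them to $u$. Finally, $(\ast)$ allows us to replace $\chi$ and $f$ by $\kappa\chi\kappa^{-1}$ and $f\kappa^{-1}$, and so to make the boxes as thin as we like.
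\end{proof}

We can now state the obstruction. By a \emph{round ball} in $M\sm\chi(\Theta_u)$ we mean a closed ball centered at the origin, under a fixed homeomorphism with $\R^4$.

\begin{lemma}\label{lem:obstruction}
Let $\chi$ be a perturbation of some bigons of $\Theta_u$, let $U$ be an open neighborhood of $\chi(\Theta_u)$, and let $f\colon U\to X_d$ be an embedding with $f_*[H_u]=[H']$ and $f_*[S_u]=[S']$. Let $B\subset M\sm\chi(\Theta_u)$ be a round ball whose interior contains $M\sm U$. If $\mathring B$ embeds in a closed spin 4-manifold $Y$, then
\[
8b_2^+(Y)+\sigma(Y)\ge 2d^2-26.
\]
\end{lemma}

\begin{proof}
Choose a smaller round ball $B'\subset\mathring B$ whose interior still contains the compact set $M\sm U$. The bicollared topological sphere $f(\partial B)$ splits $X_d$ as a topological connected sum $M\#Z$, with $f(M\sm\mathring B)$ on one side. The closed topological manifold $Z$ is simply connected, and its intersection form is the orthogonal complement of $[H']$ and $[S']$. This form is even because $[H']+[S']$ is characteristic. So $Z$ is spin, with
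\[
b_2^+(Z)=4\qquad\text{and}\qquad\sigma(Z)=2-2d^2.
\]

Regard $\mathring B$ as a subset of $Y$. The open smooth manifolds $Y\sm B'$ and $X_d\sm f(M\sm\mathring B)$ both contain a copy of $\mathring B\sm B'$. Gluing them by $f$ gives a closed smooth manifold homeomorphic to $Y\#Z$. It is spin and indefinite, so Theorem~\ref{thm:furuta} gives
\[
8\left(b_2^+(Y)+4\right)+\sigma(Y)+2-2d^2\ge8.\qedhere
\]
\end{proof}

Taking $d=5$ and $Y=S^4$ already answers Question~\ref{q:main}. The manifold $M\sm\chi(\Theta_u)$ from Proposition~\ref{prop:transplant} is large, and it lies in both $M\sm S_u\cong\CP\sm\{\mathrm{pt}\}$ and $M\sm H_u\cong\CPb\sm\{\mathrm{pt}\}$. To obtain the full result we treat all $d$ in turn, keeping the construction symmetric. Passing to an increasing union of exotic balls is a familiar device; compare \cite{FT,Taylor}.

\begin{theorem}\label{thm:main}
There is a manifold $R$ homeomorphic to $\R^4$ with the following properties.
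\begin{enumerate}
\item $R$ admits an orientation-reversing smooth involution.
\item $R$ embeds in $\CP\sm\{\mathrm{pt}\}$ and in $\CPb\sm\{\mathrm{pt}\}$.
\item For every compact spin 4-manifold $Y$, some compact subset of $R$ has no neighborhood that embeds in $Y$. In particular, $R$ is large.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c\subset\Omega$ be the arc $\{x=y=z=0,\ |t|\le1\}$. For each $m\ge1$ we will construct
\begin{itemize}
\item an even admissible function $u_m$ that has zeros and equals $1$ near the origin,
\item a perturbation $\chi_m$ of some bigons of $\Theta_{u_m}$ that commutes with $\rho$ and whose boxes miss the middle bigon, and
\item a round ball $B_m$ in the complement of $\Theta_m:=\chi_m(\Theta_{u_m})$.
\end{itemize}
The middle bigon contains $c$, so these conditions imply that $\Theta_m$ is $\rho$-invariant and contains $c$. We start from $u_0\equiv1$, $\chi_0=\mathrm{id}$, $\Theta_0=H\cup S$ and $B_0=\emptyset$.

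Suppose that stage $m-1$ is complete, and let $d=2m+3$ and $n=n_d$. Choose $\delta>0$ so small that $u_{m-1}=1$ on the disk of radius $\delta$, and that
\[
C_m=\{x^2+y^2+z^2\le\delta^2,\ |t|\le1+\delta\}
\]
misses $B_{m-1}$, $\rho(B_{m-1})$ and the boxes of $\chi_{m-1}$. Change $u_{m-1}$ on a compact subset of the open disk of radius $\delta$ to an even admissible function $u_m$ that equals $1$ near the origin and has $2n$ new zeros on each side. Since $u_{m-1}(0,0)=1$, the function $u_{m-1}$ has an even number $2j$ of negative zeros. The bigons between the new negative zeros are then $W_{2j+1},\dots,W_{2j+2n-1}$, and they lie in $\mathring C_m\cap\{x<0\}$.

Apply Proposition~\ref{prop:transplant} to these bigons. We obtain a perturbation $\chi$ with boxes in $\mathring C_m\cap\{x<0\}$, and an embedding $f\colon U\to X_d$ of a neighborhood of $\chi(\Theta_{u_m})$. The map $\chi'=\chi_{m-1}\circ\rho\chi\rho$ is a perturbation of other bigons of $\Theta_{u_m}$, and its boxes are disjoint from those of $\chi$. Set $\chi_m=\chi\circ\chi'$. This perturbation commutes with $\rho$, and its boxes miss the middle bigon.

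The cores of the boxes of $\chi'$ lie in $U$. So $(\ast)$, applied to $\chi'$, gives a diffeomorphism $\kappa$ that fixes the two spheres and satisfies $\kappa(\Theta_m)\subset U$. Thus $f\kappa$ embeds the neighborhood $U_m=\kappa^{-1}(U)$ of $\Theta_m$ in $X_d$, taking the classes of the spheres to $[H']$ and $[S']$. Since $\Theta_m\subset\Theta_{m-1}\cup C_m$, the compact set
\[
(M\sm U_m)\cup B_{m-1}\cup\rho(B_{m-1})
\]
misses $\Theta_m$. Let $B_m\subset M\sm\Theta_m$ be a round ball containing this set in its interior. This completes stage $m$.

Define $R$ to be the open subset $\bigcup_m\mathring B_m$ of $M$. It is an increasing union of open 4-cells, so it is homeomorphic to $\R^4$ by Brown's theorem \cite{Brown}. Since $\rho(B_{m-1})\subset B_m$, the involution $\rho$ preserves $R$. This proves (1).

The spheres $S_{u_m}$ and $S_{u_{m-1}}$ differ by an isotopy in the $t$-direction inside $\mathring C_m$. Hence there is an orientation-preserving diffeomorphism $\tau_m$ of $M$, supported in $C_m$, with $\tau_m(S_{u_m})=S_{u_{m-1}}$. The composition $\psi_m=\tau_1\circ\dots\circ\tau_m$ takes $S_{u_m}$ to $S$, and so it takes $B_m$ into $M\sm S$. Because $C_{m+1}$ misses $B_m$, we have $\psi_{m+1}=\psi_m$ on $B_m$. The maps $\psi_m|_{\mathring B_m}$ therefore fit together to give an embedding
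\[
R\longrightarrow M\sm S\cong\CP\sm\{\mathrm{pt}\}.
\]
Precomposing with $\rho$ gives an embedding in $\CPb\sm\{\mathrm{pt}\}$. This proves (2).

For (3), we may assume that $Y$ is closed, by doubling it if necessary. If a neighborhood of $B_m$ embeds in $Y$, then Lemma~\ref{lem:obstruction} gives $8b_2^+(Y)+\sigma(Y)\ge2(2m+3)^2-26$. This fails for large $m$.
\end{proof}

By part (2), $R$ embeds in every 4-manifold that has a $\CP$ or $\CPb$ summand. Together with part (3), this has the following consequence.

\begin{corollary}
Let $X$ be a connected sum of copies of $\CP$, $\CPb$, $S^2\times S^2$, $K3$ and $\overline{K3}$. Then $R$ embeds in $X$ if and only if $X$ is not spin.
\end{corollary}

\begin{remark}
The annulus of \cite{ACMPS} gives the simplest pair of spheres of the kind used above. Cap it off with a disk for the unknot and with a disk for the figure eight knot in a third copy of $\CP$. The result is a sphere in the class $(1,3,0)$ that meets a line in the class $(0,0,1)$ in two cancelling points, and the sum of the two classes is characteristic. For this pair the Arf invariant of the figure eight knot prevents even a topological Whitney move. In \cite{ACMPS} the Arf invariant disappears on passing to the $(2,1)$-cable, and the remaining smooth obstruction is found in a double branched cover. We do not use cables or branched covers. Here the parity disappears on taking two copies of $X_0$, and the obstruction survives because $d$ is large.
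\end{remark}

\section{Taylor invariants of exotic $\R^4$'s in $\CP$}

These results can be restated using Taylor's invariant \cite{Taylor}. For a manifold $R'$ homeomorphic to $\R^4$, let $\gamma(R')\in\{0,1,\dots,\infty\}$ be the least $k$ such that every compact subset of $R'$ has a neighborhood that embeds in a closed spin 4-manifold with $\sigma=0$ and $b_2^+\le k$. If $\gamma(R')>0$, then $R'$ is large.

With $d=2m+3$, Lemma~\ref{lem:obstruction} shows that a closed spin 4-manifold of signature zero containing $\mathring B_m$ has
\[
b_2^+\ge\frac{d^2-13}{4}=m^2+3m-1.
\]
Hence $\gamma(R)=\infty$. The intermediate stages give examples with finite invariant.

\begin{corollary}
For every $m\ge1$, the manifold $R_m=M\sm\Theta_m$ is homeomorphic to $\R^4$, admits an orientation-reversing involution, embeds in both $\CP$ and $\CPb$, and satisfies
\[
m^2+3m-1\le\gamma(R_m)<\infty.
\]
In particular, there are infinitely many diffeomorphism types of large exotic $\R^4$'s that embed in both $\CP$ and $\CPb$.
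\end{corollary}

\begin{proof}
The set $\Theta_m$ is $\rho$-invariant and contains $H_{u_m}$ and $S_{u_m}$, which gives the involution and the two embeddings. The lower bound holds because $B_m\subset R_m$. The union $H_{u_m}\cup S_{u_m}$ is dual to $w_2(M)$, so its complement is diffeomorphic to the interior of a compact spin 4-manifold. The double of that manifold has signature zero and contains $R_m$, so $\gamma(R_m)$ is finite.
\end{proof}

Taubes \cite{Taubes} distinguishes uncountably many round balls in an exotic $\R^4$ by means of a definite intersection form. That argument is not available here, since the manifolds $Z$ in Lemma~\ref{lem:obstruction} are indefinite.

\begin{question}
Do the interiors of the round balls in $R_m$ represent uncountably many diffeomorphism types?
\end{question}

Our embeddings use a sphere of self-intersection $\pm1$, which a non-spin 4-manifold need not contain.

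\begin{problem}
Determine whether some large exotic $\R^4$ embeds in every closed, simply connected, non-spin 4-manifold.
\end{problem}

\end{document}
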